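\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\clspan}{\overline{\operatorname{span}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{A Short Proof of Zarikian's Theorem on\\ Unique Pseudo-Expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a normal subgroup of a discrete group $G$, and let $(\alpha,\sigma)$ be a twisted action of $G$ on an arbitrary $C^*$-algebra $\A$. Zarikian proved that the inclusion $\A \rtimes_{\alpha,r}^\sigma N \subseteq \A \rtimes_{\alpha,r}^\sigma G$ has only one pseudo-expectation whenever all of its pseudo-expectations are faithful. We give a short proof which treats one normalizing unitary at a time and compares two pseudo-expectations by cutting with a spectral projection. It needs no proper outerness, aperiodicity, $AW^*$-algebra theory, stabilization, or decomposition of crossed products. We also prove Zarikian's companion result, that a $C^*$-irreducible inclusion can have several conditional expectations, by an elementary explicit example.
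\end{abstract}
\maketitle

\section{Introduction}

\subsection{Hereditarily Essential $C^*$-Inclusions}

A \emph{$C^*$-inclusion} $\A \subseteq \B$ consists of a $C^*$-algebra $\B$ and a $C^*$-subalgebra $\A$. Neither is assumed unital or separable. The inclusion is \emph{hereditarily essential} if $\A$ has non-zero intersection with each non-zero ideal of each $C^*$-algebra lying between $\A$ and $\B$. Examples are the \emph{$C^*$-irreducible} inclusions, that is, the unital inclusions whose intermediate $C^*$-algebras are all simple.

\subsection{Pseudo-Expectations}

Write $I(\A)$ for the injective envelope of $\A$ \cite{Hamana}, a unital $C^*$-algebra in which $\A$ sits as a $C^*$-subalgebra. Following Pitts \cite{Pitts}, we call a c.c.p.\ (contractive completely positive) map $\theta:\B \to I(\A)$ which fixes $\A$ pointwise a \emph{pseudo-expectation} for $\A \subseteq \B$. It is \emph{faithful} if it annihilates no non-zero positive element, and it is a \emph{conditional expectation} if its range is $\A$.

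We use three standard facts, all valid without units. For the first two see \cite[Theorem 4.1 and Corollary 4.2]{Hamana} and \cite[Sections 1.3 and 4.2]{BLM}, and for the third see \cite[Proposition 1.5.7]{BO}.
\begin{itemize}
\item \emph{Injectivity.} A c.c.p.\ map from a $C^*$-subalgebra of a $C^*$-algebra $\D$ into $I(\A)$, or into $B(\cH)$, has a c.c.p.\ extension to $\D$. In particular, pseudo-expectations exist.
\item \emph{Rigidity.} The identity is the only c.c.p.\ map $I(\A) \to I(\A)$ which fixes $\A$ pointwise. As a consequence, each automorphism of $\A$ extends to an automorphism of $I(\A)$.
\item \emph{Multiplicative domains.} A c.c.p.\ map $\psi$ satisfies $\psi(x)^*\psi(x) \leq \psi(x^*x)$. If equality holds for both $x$ and $x^*$, then $\psi(xt)=\psi(x)\psi(t)$ and $\psi(tx)=\psi(t)\psi(x)$ for all $t$. In particular, a c.c.p.\ map which fixes $\A$ pointwise is an $\A$-bimodule map.
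\end{itemize}

\subsection{The Main Question}

Pitts and Zarikian characterized the hereditarily essential inclusions as those whose pseudo-expectations are all faithful (\cite[Theorem 3.5]{PZ}; see \cite{Z} for the non-unital case). They raised the following question.

\begin{question}[\cite{PZ}, Section 7.1, Q6] \label{Q}
Suppose a $C^*$-inclusion has only faithful pseudo-expectations. Does it have only one?
\end{question}

Kwa\'sniewski and Meyer \cite{KM22} answered it affirmatively for essential crossed products by inverse semigroups, provided the coefficient algebra has an essential ideal which is separable, simple, or of Type I. Zarikian \cite{Z} showed that for twisted group actions no such proviso is needed, but that the answer in general is no.

\subsection{Main Results}

Our aim is to give simple proofs of these two results of \cite{Z}. The first is Corollary \ref{positive} below.

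\begin{theorem*}[Zarikian's positive result]
Let $(\A,G,\alpha,\sigma)$ be a twisted $C^*$-dynamical system with $G$ discrete, and let $N \lhd G$. If $\A \rtimes_{\alpha,r}^\sigma N \subseteq \A \rtimes_{\alpha,r}^\sigma G$ has only faithful pseudo-expectations, then it has exactly one.
\end{theorem*}

We know of two earlier routes to this theorem.
\begin{itemize}
\item The proof in \cite{Z} begins with trivial $\sigma$ and $N$. That case uses the characterization of uniqueness by proper outerness \cite[Theorem 3.5]{Z19}, logarithms of unitaries in $AW^*$-algebras, and Hamana's results on injective envelopes of ideals. The general case then requires a description of the pseudo-expectations of a stabilized inclusion, and both the stabilization and the decomposition theorem of Packer and Raeburn \cite{PR}.
\item Kwa\'sniewski and Meyer \cite[Theorem D]{KM26} recently settled Question \ref{Q} for all topologically graded regular inclusions. They combine a theorem of Geffen and Ursu on cyclic groups \cite[Corollary 8.6]{GU} with Morita globalization to obtain aperiodicity, which implies uniqueness by \cite[Theorem 3.6]{KM22}.
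\end{itemize}
The proof below uses none of these results. Beyond the spectral theorem, it needs only the three facts listed above and the Markov--Kakutani fixed point theorem. Given two pseudo-expectations and a unitary $u$ normalizing the smaller algebra, we write down a self-adjoint operator which commutes with both that algebra and $u$, and which measures the disagreement at $u$. Faithfulness lets us discard the spectrum of this operator above any $\eps>0$, so there is no disagreement. The cocycle, the subgroup $N$, and the orders of group elements play no part.

Several ideas are borrowed. Treating one group element at a time, and playing faithfulness against injectivity and rigidity, come from \cite{PZ,Z}. Our commuting operator is modeled on the central elements of $I(\A) \rtimes_r G$ which are built from invariant intertwiners in \cite{GU}; see also \cite{KKS}. The simplification comes from constructing it directly on the Hilbert space where $\B$ acts, and from Lemma \ref{cut}.

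The second result is Theorem \ref{negative} below.

\begin{theorem*}[Zarikian's negative result]
For a suitable action of a discrete group $G$ on a compact space $X$, the inclusion $C_r^*(G) \subseteq C(X) \rtimes_r G$ is $C^*$-irreducible and has more than one conditional expectation.
\end{theorem*}

Here we keep the strategy of \cite{Z}, which grew out of a suggestion of R{\o}rdam: find a minimal action with two invariant measures. The proof in \cite{Z} invokes theorems of Elek \cite{Elek} and of Amrutam and Kalantar \cite{AK}, and thereby works for every countably infinite $C^*$-simple group. The theorem asks for just one example, and we choose one which can be checked by hand.

\section{Positive Results}

\subsection{Normalizing Unitaries}

We need two lemmas. The first is a folklore property of the \emph{dependent elements} of an automorphism (cf.\ \cite{CKN}).

\begin{lemma} \label{fixed}
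Let $\alpha$ be an automorphism of a $C^*$-algebra $\D$. If $x \in \D$ satisfies $xy=\alpha(y)x$ for all $y \in \D$, then $\alpha(x)=x$.
\end{lemma}

\begin{proof}
Taking adjoints gives $yx^*=x^*\alpha(y)$ for all $y$, so $x^*x$ and $xx^*$ are central. Hence
\[
    (x^*x)^2 = x^*(xx^*)x = (xx^*)(x^*x) = x(x^*x)x^* = (xx^*)^2,
\]
and so $x^*x=xx^*=:c$. The element $w=\alpha(x)$ satisfies $w^*w=ww^*=\alpha(c)$, as well as $wy=\alpha(y)w$ for all $y$. Setting $y=x^*$ in the relations for $x$ and for $w$ gives $w^*x=c$ and $wx^*=\alpha(c)$. Therefore
\[
    (w-x)^*(w-x)=\alpha(c)-c \quad\text{and}\quad (w-x)(w-x)^*=c-\alpha(c).
\]
These two positive elements sum to zero, so $w=x$.
\end{proof}

The second lemma is the only place where faithfulness is used.

\begin{lemma} \label{cut}
Let $\A \subseteq \B \subseteq B(\cH)$, where $\A \subseteq \B$ has only faithful pseudo-expectations, and let $\theta$ be one of them. Suppose $h=h^* \in \A'$ satisfies $\Phi(h)=0$ for some pseudo-expectation $\Phi$ for $\A \subseteq B(\cH)$. Then for each $\eps>0$ there is a pseudo-expectation $\Psi$ for $\A \subseteq B(\cH)$ which agrees with $\theta$ on $\cC=\B \cap \{h\}'$ and satisfies $\Psi(h) \leq \eps 1$.
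\end{lemma}

\begin{proof}
Let $p$ be the spectral projection of $h$ for $(-\infty,\eps]$. It commutes with $\cC \supseteq \A$, so $c \mapsto pc$ is a $*$-homomorphism on $\cC$. If $a \in \A$ and $pa=0$, then $a^*ha \geq \eps a^*a$. Applying $\Phi$ gives $0=a^*\Phi(h)a \geq \eps a^*a$, so $a=0$.

Thus $pa \mapsto a$ is a well-defined $*$-homomorphism on $p\A$. Extend it to a c.c.p.\ map $\gamma:B(\cH) \to I(\A)$. Then $b \mapsto \gamma(pbp)$ is a pseudo-expectation for $\A \subseteq \B$, and so is faithful. If $c \in \cC$ and $pc=0$, then $\gamma(pc^*cp)=0$, whence $c=0$.

Thus $pc \mapsto \theta(c)$ is a well-defined c.c.p.\ map on $p\cC \cong \cC$. Extend it to a c.c.p.\ map $\psi:B(\cH) \to I(\A)$ and put $\Psi(t)=\psi(ptp)$. Then $\Psi=\theta$ on $\cC$, and $\Psi(h) \leq \eps 1$ because $php \leq \eps 1$.
\end{proof}

\begin{theorem} \label{unitary}
Let $\A \subseteq \B \subseteq B(\cH)$, where $\A \subseteq \B$ has only faithful pseudo-expectations. If $u \in B(\cH)$ is a unitary with $u\A=\A u \subseteq \B$, then any two pseudo-expectations $\theta,\phi$ for $\A \subseteq \B$ agree on $u\A$.
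\end{theorem}

\begin{proof}
Extend $\Ad(u)|_{\A}$ to an automorphism $\alpha$ of $I(\A)$. The c.c.p.\ maps $\rho:I(\A) \to B(\cH)$ which fix $\A$ pointwise form a non-empty convex set, compact in the point-weak$^*$ topology. The continuous affine map $\rho \mapsto \Ad(u^*) \circ \rho \circ \alpha$ preserves this set, so by Markov--Kakutani it has a fixed point $\rho$. That is,
\begin{equation} \label{cov}
    u\rho(y)=\rho(\alpha(y))u, \quad y \in I(\A).
\end{equation}
Let $\Psi$ be any pseudo-expectation for $\A \subseteq B(\cH)$. By rigidity $\Psi \circ \rho=\id$, so
\[
    y^*y = \Psi(\rho(y))^*\Psi(\rho(y)) \leq \Psi(\rho(y)^*\rho(y)) \leq \Psi(\rho(y^*y)) = y^*y, \quad y \in I(\A).
\]
Hence the range of $\rho$ lies in the multiplicative domain of $\Psi$:
\begin{equation} \label{mod}
    \Psi(\rho(y)t)=y\Psi(t) \quad\text{and}\quad \Psi(t\rho(y))=\Psi(t)y, \quad y \in I(\A), ~ t \in B(\cH).
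\end{equation}

Now extend $\theta,\phi$ to c.c.p.\ maps $\Theta,\Phi:B(\cH) \to I(\A)$, and put $v=\Theta(u)$ and $w=\Phi(u)$. Applying $\Theta$ to \eqref{cov} and using \eqref{mod}, we get $vy=\alpha(y)v$ for all $y \in I(\A)$. So $\alpha(v)=v$ by Lemma \ref{fixed}, and then $\rho(v)$ commutes with $u$ by \eqref{cov}. Since $\rho$ is an $\A$-bimodule map, we also have
\[
    \rho(v)a=\rho(va)=\rho(\alpha(a)v)=uau^*\rho(v), \quad a \in \A.
\]
Thus $u^*\rho(v)$ belongs to the von Neumann algebra $(\A \cup \{u,u^*\})'$. So does $u^*\rho(w)$, by the same argument, and hence so do
\[
    z=\bigl(u^*\rho(v)-u^*\rho(w)\bigr)^*\bigl(1-u^*\rho(w)\bigr)=\rho(v-w)^*\bigl(u-\rho(w)\bigr)
\]
and $h=(z+z^*)/2$. By \eqref{mod}, every pseudo-expectation $\Psi$ for $\A \subseteq B(\cH)$ satisfies
\begin{equation} \label{value}
    \Psi(z)=(v-w)^*(\Psi(u)-w).
\end{equation}

In particular $\Phi(z)=0$, so $\Phi(h)=0$. Given $\eps>0$, choose $\Psi$ as in Lemma \ref{cut}. For $a \in \A$, the element $ua$ lies in $\B$ and commutes with $h$, so $\Psi(u)a=\Psi(ua)=\theta(ua)=va$. By \eqref{value}, $a^*\Psi(z)a=(va-wa)^*(va-wa)$. Taking real parts,
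\[
    (va-wa)^*(va-wa)=a^*\Psi(h)a \leq \eps a^*a.
\]
Since $\eps$ was arbitrary, $\theta(ua)=va=wa=\phi(ua)$.
\end{proof}

\subsection{Twisted Crossed Products by Discrete Groups}

Only the definition of the reduced twisted crossed product is needed now. In the regular representation, $\A$ acts faithfully and non-degenerately on a Hilbert space $\cH$, and there are unitaries $u_g \in B(\cH)$ with
\[
    u_gau_g^*=\alpha_g(a) \quad\text{and}\quad u_gu_k=\sigma(g,k)u_{gk}, \quad a \in \A, ~ g,k \in G,
\]
where each $\sigma(g,k)$ is a unitary multiplier of $\A$. The inclusion in question is
\[
    \A \rtimes_{\alpha,r}^\sigma N=\clspan \bigcup_{n \in N} \A u_n ~\subseteq~ \clspan \bigcup_{g \in G} \A u_g=\A \rtimes_{\alpha,r}^\sigma G.
\]

\begin{corollary} \label{positive}
Let $(\A,G,\alpha,\sigma)$ be a twisted $C^*$-dynamical system with $G$ discrete, and let $N \lhd G$. If $\A \rtimes_{\alpha,r}^\sigma N \subseteq \A \rtimes_{\alpha,r}^\sigma G$ has only faithful pseudo-expectations, then it has exactly one.
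\end{corollary}

\begin{proof}
Denote the inclusion by $\D \subseteq \B$, and let $g \in G$. For $n \in N$ we have $u_g(\A u_n)=\A u_{gn}$ and $(\A u_n)u_g=\A u_{ng}$. Since $gN=Ng$, it follows that $u_g\D=\D u_g \subseteq \B$. By Theorem \ref{unitary}, applied to $\D \subseteq \B$, any two pseudo-expectations agree on $u_g\D \supseteq \A u_g$. These subspaces have dense span in $\B$, which proves uniqueness. Existence holds by injectivity.
\end{proof}

\section{Negative Results}

\subsection{A Counterexample}

The example combines two known devices. The parity construction is a version of the familiar simple Bratteli diagrams with two ergodic measures (cf.\ \cite{BKMS}); a $C^*$-algebraic form of it appears among the examples in \cite{Izumi}. The averaging argument is that of Powers \cite{Powers}, and the idea of averaging inside the kernel of the action is taken from Amrutam \cite{Amrutam}.

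\begin{theorem} \label{negative}
The free group $G$ on countably many generators has an action on the Cantor set $X$ for which $C_r^*(G) \subseteq C(X) \rtimes_r G$ is $C^*$-irreducible and has more than one conditional expectation.
\end{theorem}

\begin{proof}
Let $X=\prod_{n \geq 1}\{0,1,\dots,3^n-1\}$, and let $\mu$ be the product of the uniform probability measures. The \emph{parity} of a word or sequence with finitely many zeros is its number of zeros modulo $2$. For prefixes $v,w$ of equal length and equal parity, let $s_{v,w}$ be the homeomorphism of $X$ which interchanges these two prefixes and fixes the points beginning with neither. Let $G$ be the free group on the symbols $s_{v,w}$ and on further symbols $t_1,t_2,\dots$, with each $t_i$ acting trivially. The action preserves $\mu$. It is also minimal: if $x \in X$ and $v$ is a prefix of length $n$, then one of $v0$ and $v1$ has the parity of $x_1 \cdots x_{n+1}$, so the orbit of $x$ contains a point beginning with $v$.

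For $j=0,1$, let $Y_j$ be the set of points with finitely many zeros and parity $j$. These are disjoint invariant Borel sets. Both have positive measure, because the event that $x_n \neq 0$ for all $n \geq 2$ has probability at least $1-\sum_{n \geq 2}3^{-n}>0$ and is independent of $x_1$. So the normalized restrictions $\mu_j$ of $\mu$ to $Y_j$ are distinct. By Fell's absorption principle \cite[Proposition 4.1.7]{BO}, $C(X) \rtimes_r G$ acts faithfully on $L^2(X,\mu) \otimes \ell^2(G)$, with $C(X)$ multiplying on the first factor and $G$ translating on both. Compressing to $\mathbb{C}1_{Y_j} \otimes \ell^2(G)$ gives two distinct conditional expectations onto $C_r^*(G)$, namely
\[
    E_j(fg)=\Bigl(\int_X f\,d\mu_j\Bigr)g, \quad f \in C(X), ~ g \in G.
\]

For $C^*$-irreducibility, consider the contractions $M_n(b)=\frac1n\sum_{i=n+1}^{2n}t_ibt_i^{-1}$ on $C(X) \rtimes_r G$. Fix $e \neq g \in G$, and take $n$ so large that no $t_i^{\pm1}$ with $i>n$ occurs in $g$. For $i>n$, regard $g_i=t_igt_i^{-1}$ as a unitary on $\ell^2(G)$, and let $P_i$ project onto the closed span of the reduced words with first letter $t_i$. The $P_i$ are mutually orthogonal, and $P_i^\perp g_iP_i^\perp=0$. Summing over $n<i \leq 2n$,
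\[
    n\|M_n(g)\| \leq \Bigl\|\sum_i P_ig_i\Bigr\|+\Bigl\|\sum_i P_i^\perp g_iP_i\Bigr\| \leq 2\sqrt n.
\]
The $t_i$ commute with $C(X)$, so $M_n(f)=f$ and $M_n(fg)=fM_n(g) \to 0$ for $f \in C(X)$. By density, $M_n(b) \to \bbE(b)$ for all $b$, where $\bbE$ is the canonical faithful conditional expectation onto $C(X)$.

Now let $\J$ be a non-zero closed ideal of an intermediate $C^*$-algebra, and pick $0 \neq b \in \J_+$. Then $f=\bbE(b)=\lim_n M_n(b)$ is a non-zero positive function in $\J$. By minimality and compactness, some finite sum of translates $gfg^{-1} \in \J$ is strictly positive on $X$. Hence $1 \in \J$.
\end{proof}

\subsection{The Main Question for Regular Inclusions}

In view of such examples, Zarikian \cite[Question 3.2.1]{Z} restricted Question \ref{Q} to \emph{regular} inclusions, those in which the elements $n \in \B$ with $n\A n^* \cup n^*\A n \subseteq \A$ have dense span. Theorem \ref{unitary} assumes neither a grading nor a conditional expectation. It therefore gives an affirmative answer for every unital inclusion in which $\B$ is generated by the unitaries normalizing $\A$, since these form a group and so have dense span. We make no claim about general normalizers, for which we refer to \cite{KM26} in the topologically graded case.

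\begin{thebibliography}{99}

\bibitem{Amrutam} T. Amrutam, \emph{On intermediate $C^*$-subalgebras of $C^*$-simple group actions}, arXiv:1811.11381.

\bibitem{AK} T. Amrutam and M. Kalantar, \emph{On simplicity of intermediate $C^*$-algebras}, Ergodic Theory Dynam. Systems \textbf{40} (2020); arXiv:1809.05995.

\bibitem{BKMS} S. Bezuglyi, J. Kwiatkowski, K. Medynets, and B. Solomyak, \emph{Finite rank Bratteli diagrams: structure of invariant measures}, Trans. Amer. Math. Soc. \textbf{365} (2013), 2637--2679.

\bibitem{BLM} D. P. Blecher and C. Le Merdy, \emph{Operator Algebras and Their Modules: An Operator Space Approach}, Oxford University Press, 2004.

\bibitem{BO} N. P. Brown and N. Ozawa, \emph{$C^*$-Algebras and Finite-Dimensional Approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem{CKN} M. Choda, I. Kasahara, and R. Nakamoto, \emph{Dependent elements of an automorphism of a $C^*$-algebra}, Proc. Japan Acad. \textbf{48} (1972).

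\bibitem{Elek} G. Elek, \emph{Free minimal actions of countable groups with invariant probability measures}, Ergodic Theory Dynam. Systems \textbf{41} (2021).

\bibitem{GU} S. Geffen and D. Ursu, \emph{Simplicity of crossed products by FC-hypercentral groups}, arXiv:2304.07852.

\bibitem{Hamana} M. Hamana, \emph{Injective envelopes of $C^*$-algebras}, J. Math. Soc. Japan \textbf{31} (1979), 181--197.

\bibitem{Izumi} M. Izumi, \emph{Inclusions of simple $C^*$-algebras}, J. Reine Angew. Math. \textbf{547} (2002); arXiv:math/0106117.

\bibitem{KKS} M. Kennedy, L. Kroell, and C. F. Sehnem, \emph{Primality and the ideal intersection property for reduced crossed products}, arXiv:2504.14454.

\bibitem{KM22} B. K. Kwa\'sniewski and R. Meyer, \emph{Aperiodicity: the almost extension property and uniqueness of pseudo-expectations}, Int. Math. Res. Not. (2022); arXiv:2007.05409.

\bibitem{KM26} B. K. Kwa\'sniewski and R. Meyer, \emph{$C^*$-irreducible regular inclusions, Galois correspondence and aperiodicity}, arXiv:2609.27518.

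\bibitem{PR} J. A. Packer and I. Raeburn, \emph{Twisted crossed products of $C^*$-algebras}, Math. Proc. Cambridge Philos. Soc. \textbf{106} (1989), 293--311.

\bibitem{Pitts} D. R. Pitts, \emph{Structure for regular inclusions. I}, J. Operator Theory \textbf{78} (2017).

\bibitem{PZ} D. R. Pitts and V. Zarikian, \emph{Unique pseudo-expectations for $C^*$-inclusions}, Illinois J. Math. \textbf{59} (2015); arXiv:1508.05048.

\bibitem{Powers} R. T. Powers, \emph{Simplicity of the $C^*$-algebra associated with the free group on two generators}, Duke Math. J. \textbf{42} (1975), 151--156.

\bibitem{Z19} V. Zarikian, \emph{Unique expectations for discrete crossed products}, Ann. Funct. Anal. \textbf{10} (2019).

\bibitem{Z} V. Zarikian, \emph{Unique pseudo-expectations for hereditarily essential $C^*$-inclusions}, arXiv:2406.19484.

\end{thebibliography}

\end{document}
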